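\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[A short proof of stability interchanges]
{A short proof of stability interchanges in the curved Sitnikov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the curved Sitnikov problem a massless particle slides on a circle and is
attracted by a Keplerian binary. Franco-P\'erez, Gidea, Levi and
P\'erez-Chavela showed that one of its equilibria gains and loses strong
stability infinitely often as the binary grows towards collision with it. They
deduced this from a general theorem on close approaches. We give a short,
self-contained proof of both results, based on one scalar equation for an
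angle and on the intermediate value theorem. The non-degeneracy and
orthogonality hypotheses of the general theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let two equal masses revolve on Keplerian ellipses about their barycenter
$P_0$. A massless particle is free to slide along a circle through $P_0$,
which crosses the plane of the ellipses at right angles at $P_0$ and at the
antipodal point $P_1$. Both points are equilibria of the particle. As the
ellipses are enlarged, one of the masses passes closer and closer to $P_1$.

Franco-P\'erez, Gidea, Levi and P\'erez-Chavela \cite{FGLP} introduced this
variant of the Sitnikov problem. They proved that in this limit the
linearization at $P_1$ switches infinitely many times between being strongly
stable and not being so \cite[Theorem~7]{FGLP}. Behind this result lies a
general theorem on a particle confined to a curve and attracted by a
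periodically moving mass \cite[Theorem~1]{FGLP}. Our purpose is to give a
simpler proof of these two theorems.

\subsection{Earlier work}
Infinite alternation of stability is a classical feature of Hill's equation
with a spectral parameter \cite{CL,Eastham}. It also occurs along families of
periodic orbits of Hamiltonian systems \cite{CPR}. For related phenomena in
the classical Sitnikov problem see \cite{Misquero,Sidorenko}.

The only proof of the two theorems known to us is the original one, which has
three parts. Taylor estimates show that the coefficient of the linearized
equation is large near the moment of closest approach. A comparison with a
harmonic oscillator, followed by an estimate of the angle of that oscillator,
shows that solutions then make many turns. Finally, a lemma quoted without
proof from the work of Levi converts turns into intervals of stability; see
\cite{Levi} for this topological approach.

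\subsection{The present proof}
We keep the idea of \cite{FGLP} that a close approach forces many turns, and
we simplify each of the three parts.
\begin{itemize}
\item If the closest distance is $\delta$, the heavy mass moves by only
$o(\delta)$ in time $\delta^{5/4}$. During this time it may be regarded as
frozen, and no Taylor estimates are needed.
\item We measure the angle in coordinates scaled by the frequency. The number
of turns can then be read off from the equation for the angle, with no
comparison argument.
\item We follow the solution that vanishes at $t=0$. Whenever it vanishes
again after one period, the monodromy matrix is triangular, and its trace is
alternately $\ge2$ and $\le-2$. This replaces the topological lemma.
\end{itemize}
The last two devices are borrowed from Sturm--Liouville theory. The angle is
the familiar scaled version of Pr\"ufer's angle \cite{Prufer}. The triangular
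matrix is the standard way to see that Dirichlet eigenvalues separate the
stability intervals of Hill's equation \cite[Chapter~8]{CL}, \cite{Eastham};
the point here is that this argument needs no monotonicity in the parameter.
We use no theorem from these sources, only the basic existence and continuous
dependence theory of differential equations.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} contains
the general theorem and its proof, and Section~\ref{sec:P1} applies the
argument to $P_1$. The elementary facts about monodromy matrices that we use
are checked in the Appendix.

\section{The model}\label{sec:model}

As in \cite{FGLP}, the circle has radius $1$, and the primaries have unit mass
and period $2\pi$. Put $P_0=(0,1,0)$ and $P_1=(0,-1,0)$, and parametrize the
circle by arc length from $P_1$:
\[
  \bx(s)=(0,-\cos s,-\sin s).
\]
Fix the eccentricity $\eps\in[0,1)$ and let $r$ be the semi-major axis. The
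primaries are at
\[
  \by_\pm(t)=P_0\pm r\,\xi(t),\qquad
  \xi(t)=(1-\eps\cos u(t))\,(\sin\varphi(t),\cos\varphi(t),0),
\]
where $u-\eps\sin u=t$ and $\varphi$ is the true anomaly. The coordinate
formulas of \cite{FGLP} have $\varphi(t)=t$ instead. Our proof covers both
choices, since it uses only that $\xi$ is smooth, $2\pi$-periodic and
horizontal, with
\begin{equation}\label{eq:xi}
  |\xi(t)|\le 1+\eps,\qquad \xi(\pi)=(0,-1-\eps,0).
\end{equation}
We take $0<r<2/(1+\eps)$, so that neither primary reaches $P_1$.

The particle obeys
\[
  \ddot s+\partial_s(U_++U_-)=0,\qquad
  U_\pm(s,t)=-|\bx(s)-\by_\pm(t)|^{-1}.
\]
The tangent $\bx'(0)$ is vertical, while the vectors $P_1-\by_\pm(t)$ are
horizontal. Hence $s=0$ is an equilibrium, with linearization
\begin{equation}\label{eq:sit}
  \ddot S+(a_++a_-)S=0,\qquad a_\pm=\partial_s^2U_\pm|_{s=0}.
\end{equation}
The coefficients $a_\pm$ are continuous in $(t,r)$.

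\section{Stability interchanges near a close approach}\label{sec:general}

Consider a family of Hill equations
\begin{equation}\label{eq:hill}
  \ddot S+a(t,\lambda)S=0,\qquad 0<\lambda\le\lambda_0,
\end{equation}
where $a$ is continuous in $(t,\lambda)$ and $T$-periodic in $t$. Let
$\Delta(\lambda)$ be the trace of the monodromy matrix. The equation is
\emph{strongly stable} if its Floquet multipliers are non-real numbers of
modulus one, that is, if $|\Delta(\lambda)|<2$. Otherwise it is parabolic or
hyperbolic.

We say that \eqref{eq:hill} \emph{undergoes stability interchanges} if there
is a sequence
\[
  \lambda_0>\lambda_1>\lambda_2>\cdots\to0
\]
such that the equation is strongly stable throughout every interval
$(\lambda_{2n},\lambda_{2n-1})$, $n\ge1$, and fails to be strongly stable
somewhere in every interval $(\lambda_{2n+1},\lambda_{2n})$, $n\ge0$.

Now let a massless particle slide on a $C^2$ curve $\bx(s,\lambda)$ in
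$\mathbb R^3$, parametrized by arc length. It is attracted by a unit mass with
a prescribed $T$-periodic motion $\by(t,\lambda)$. Primes denote derivatives
in $s$, and dots derivatives in $t$. Put
\begin{equation}\label{eq:a}
  \bz=\bx-\by,\qquad U=-|\bz|^{-1},\qquad a(t,\lambda)=U''(0,t,\lambda).
\end{equation}
The equation of motion is $\ddot s+U'=0$, and \eqref{eq:hill} is its
linearization at $s=0$. As is implicit in \cite{FGLP}, we assume throughout
that $\bz(0,t,\lambda)\ne0$ for $\lambda>0$, so that $a$ is defined, and that
$a$ is continuous.

\begin{Theorem}\label{thm:general}
Suppose that
\begin{enumerate}
\item[(i)] $\delta(\lambda):=|\bz(0,0,\lambda)|\to0$ as $\lambda\to0$;
\item[(ii)] $\bz(0,0,\lambda)\cdot\bx'(0,\lambda)=0$ for all $\lambda$;
\item[(iii)] $|\bx''(0,\lambda)|\le M$ and $|\dot\by(t,\lambda)|\le M$, with
$M$ independent of $t$ and $\lambda$.
\end{enumerate}
Then equation \eqref{eq:hill}, with $a$ given by \eqref{eq:a}, undergoes
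stability interchanges.
\end{Theorem}

This contains \cite[Theorem~1]{FGLP}. There $(s,t)=(0,0)$ minimizes $|\bz|$,
which gives (ii). The minimum tends to zero, which gives (i), and both curves
are uniformly bounded in $C^2$, which gives (iii). The further assumptions
made there, that the minimum is non-degenerate and that the two tangents are
orthogonal, play no role.\footnote{The point $s=0$ is an equilibrium exactly
when $\bz(0,t,\lambda)\cdot\bx'(0,\lambda)=0$ for \emph{all} $t$. This holds
in the curved Sitnikov problem and is assumed in the introduction of
\cite{FGLP}, but minimality alone does not imply it.
Theorem~\ref{thm:general} concerns the linear equation, and it holds with or
without this condition.}

We deduce the theorem from two lemmas, the first about Hill's equation and the
second about the potential.

\begin{Lemma}\label{lem:hill}
Suppose that for small $\lambda$ there are a continuous function
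$\omega(\lambda)>0$ and numbers $\tau(\lambda)\in(0,T]$ such that
\[
  a(t,\lambda)\ge\omega^2\ \text{ for }|t|\le\tau,
  \qquad \omega\tau\to\infty\ \text{ as }\lambda\to0.
\]
Then \eqref{eq:hill} undergoes stability interchanges.
\end{Lemma}

\begin{proof}
Decreasing $\lambda_0$, we may assume that the hypothesis holds on
$(0,\lambda_0]$. Let $S$ be the solution with $S(0)=0$, $\dot S(0)=1$, and
write $\dot S+i\omega S=\rho e^{i\theta}$ with $\rho>0$ and $\theta(0)=0$.
Then
\begin{equation}\label{eq:theta}
  \dot\theta=\frac{\omega(\dot S^2-S\ddot S)}{\rho^2}
  =\omega\cos^2\theta+\frac{a}{\omega}\sin^2\theta .
\end{equation}
Since $\dot\theta=\omega>0$ whenever $\theta=0$, we have $\theta\ge0$ for all
$t\ge0$. On $[T-\tau,T]$ we have $a\ge\omega^2$ by periodicity, so
$\dot\theta\ge\omega$ there. Therefore
\[
  \theta(T,\lambda)\ge\omega\tau\to\infty\qquad\text{as }\lambda\to0 .
\]

The function $\theta(T,\cdot)$ is continuous on $(0,\lambda_0]$. Fix an even
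integer $N$ with $N\pi>\theta(T,\lambda_0)$. The intermediate value theorem
gives, one after another, points $\lambda_0>\mu_0>\mu_1>\cdots>0$ with
$\theta(T,\mu_n)=(N+n)\pi$. They tend to $0$, because $\theta(T,\cdot)$ is
bounded on compact intervals.

At $\lambda=\mu_n$ we have $S(T)=0$ and $\dot S(T)=(-1)^n\rho(T)$. Thus the
initial vector $(0,1)$ is an eigenvector of the monodromy matrix, with
eigenvalue $(-1)^n\rho(T)$. The determinant is $1$, so
\[
  (-1)^n\Delta(\mu_n)=\rho(T)+\frac1{\rho(T)}\ge2 .
\]
Hence the equation is not strongly stable at $\mu_n$, and the continuous
function $\Delta$ has a zero in $(\mu_n,\mu_{n-1})$ for each $n\ge1$. Around
this zero choose an interval $(\lambda_{2n},\lambda_{2n-1})$ on which
$|\Delta|<2$, with $\mu_n<\lambda_{2n}<\lambda_{2n-1}<\mu_{n-1}$. Then
$\mu_n\in(\lambda_{2n+1},\lambda_{2n})$ for every $n\ge0$, as required.
\end{proof}

\begin{Lemma}\label{lem:frozen}
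Under {\rm(i)--(iii)}, $\delta^3a(t,\lambda)\to1$ as $\lambda\to0$, uniformly
for $|t|\le\delta^{5/4}$.
\end{Lemma}

\begin{proof}
Differentiate $U$ twice and use $|\bx'|=1$. At $s=0$ this gives
\begin{equation}\label{eq:formula}
  a=\frac{1+\bz\cdot\bx''}{|\bz|^3}-\frac{3(\bz\cdot\bx')^2}{|\bz|^5}.
\end{equation}
For $|t|\le\delta^{5/4}$, the vector $\bz$ differs from its value at $t=0$ by
at most $M\delta^{5/4}=o(\delta)$. So, uniformly in these $t$,
\[
  |\bz|=\delta+o(\delta),\qquad \bz\cdot\bx'=o(\delta),\qquad
  \bz\cdot\bx''=O(\delta).
\]
Substituting in \eqref{eq:formula} gives $a=\delta^{-3}(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For small $\lambda$ put $\tau=\delta^{5/4}$ and
$\omega=\frac12\sqrt{a(0,\lambda)}$. By Lemma~\ref{lem:frozen}, the continuous
function $\omega$ is positive, $a/\omega^2\to4$ uniformly for $|t|\le\tau$,
and $\omega\tau\sim\frac12\delta^{-1/4}\to\infty$. So Lemma~\ref{lem:hill}
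applies.
\end{proof}

\section{Stability of the equilibrium $P_1$}\label{sec:P1}

We return to the model of Section~\ref{sec:model} and prove
\cite[Theorem~7]{FGLP}. The only additional step is to bound the effect of the
second primary.

\begin{Theorem}\label{thm:sitnikov}
For every $\eps\in[0,1)$ there is a sequence
\[
  r_0<r_1<r_2<\cdots\to\frac{2}{1+\eps}
\]
such that the linearization \eqref{eq:sit} at $P_1$ is strongly stable for all
$r\in(r_{2n-1},r_{2n})$, $n\ge1$, and is parabolic or hyperbolic for some $r$
in each interval $(r_{2n},r_{2n+1})$, $n\ge0$.
\end{Theorem}

\begin{proof}
Use the parameter $\lambda=2-r(1+\eps)\in(0,1]$, and move the origin of time
to $t=\pi$, which does not change the multipliers. Write
$\bz_\pm(t)=P_1-\by_\pm(t)$.

By \eqref{eq:xi}, $\bz_+(0)=(0,-\lambda,0)$, which is orthogonal to $\bx'(0)$.
Also $|\bx''|=1$ and $|\dot\by_+|\le2\max|\dot\xi|$. Thus $\by_+$ satisfies
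(i)--(iii) with $\delta=\lambda$. By Lemma~\ref{lem:frozen},
$\lambda^3a_+\to1$ uniformly for $|t|\le\lambda^{5/4}$.

For these $t$ we have $|\bz_+|=O(\lambda)$, while $\bz_++\bz_-=2(P_1-P_0)$ has
length $4$. Hence $|\bz_-|\ge1$ for small $\lambda$. Since
$\bz_-\cdot\bx'(0)=0$, formula \eqref{eq:formula} gives
\[
  |a_-|\le\frac{1+|\bz_-|}{|\bz_-|^3}\le2 .
\]
Therefore $\lambda^3(a_++a_-)\to1$ uniformly for $|t|\le\lambda^{5/4}$, and
Lemma~\ref{lem:hill} applies with $T=2\pi$, $\tau=\lambda^{5/4}$ and
$\omega=\frac12\lambda^{-3/2}$. Put $r_k=(2-\lambda_k)/(1+\eps)$.
\end{proof}

When $\eps=0$, the coefficient $a_++a_-$ also has period $\pi$. The same proof
with $T=\pi$ gives the theorem for the multipliers taken over that period.

\appendix

\section{The monodromy matrix}

Let $X(t)$ be the matrix that sends $(S(0),\dot S(0))$ to $(S(t),\dot S(t))$
for solutions of \eqref{eq:hill}. The monodromy matrix is $X(T)$, and it
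depends continuously on $\lambda$.

The Wronskian of two solutions is constant, so $\det X(T)=1$, and the
multipliers are the roots of $m^2-\Delta m+1=0$. If $|\Delta|<2$, they are
non-real conjugates with product $1$, and so have modulus one. If
$|\Delta|=2$, both equal $1$ or both equal $-1$ (the parabolic case). If
$|\Delta|>2$, they are real and distinct (the hyperbolic case).

Periodicity gives $X(t+T)=X(t)X(T)$. Moving the origin of time to $t_0$
therefore replaces $X(T)$ by $X(t_0)X(T)X(t_0)^{-1}$, which has the same
multipliers.

\end{document}
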